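\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{Pos}{Positivstellensatz}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\underline{x}}
\newcommand{\Pol}{\R[\x]}
\newcommand{\Lau}{\R[\x^{\pm}]}
\newcommand{\fa}{\mathfrak{a}}

\title{Real radical initial ideals without lifting points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vinzant proved that if the initial ideal $\In_w(I)$ is real radical and contains no monomial, and the initial forms of $g_1,\hdots,g_s$ are a preorder basis with respect to it, then $w$ is in the logarithmic limit set of the semialgebraic set defined by $I$ and $g_1,\hdots,g_s$. We give a short proof, valid for every $w\in\R^n$, that uses neither nonsingular points nor a lifting theorem. A comparison of top degree terms shows that the set is nonempty. Adding inequalities with initial form $1$ does not affect the hypotheses, and such inequalities force points to move off in the direction $w$. The same comparison gives Vinzant's theorem on stable quadratic modules.
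\end{abstract}

\section{Introduction}\label{sec:intro}

A real zero of an initial ideal need not come from real zeros of the original ideal. Vinzant \cite{V} found an algebraic condition under which the initial ideal does reflect the real variety, and more generally a semialgebraic subset of it. She drew two conclusions from it, one about logarithmic limit sets and one about degree bounds for sums of squares. The first is the harder one. Her proof finds a nonsingular real point on the initial variety and deforms it to a family of points on the original one.

Here we show that no deformation is needed. In Section~\ref{sec:log} we prove the theorem on logarithmic limit sets from Hilbert's basis theorem, the compactness of a sphere, and the Positivstellensatz, which the original proof also uses. In Section~\ref{sec:stable} we obtain the degree bounds from the same lemma on representatives modulo an ideal. Section~\ref{sec:previous} compares the argument with earlier work and gives the sources of its ideas.

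We begin by fixing notation. Let $R$ be either the polynomial ring $\Pol=\R[x_1,\hdots,x_n]$ or the Laurent polynomial ring $\Lau=\R[x_1^{\pm1},\hdots,x_n^{\pm1}]$. A vector $w\in\R^n$ grades $R$, with the monomial $\x^a$ in degree $w^Ta$. The top homogeneous component of a nonzero $f\in R$ is its \textbf{initial form} $\In_w(f)$, and the degree of this component is $\deg_w(f)$. We set $\In_w(0)=0$ and $\deg_w(0)=-\infty$. Since $R$ is a domain, $\In_w(fg)=\In_w(f)\In_w(g)$. The \textbf{initial ideal} $\In_w(I)$ of an ideal $I\subset R$ is generated by the initial forms of the elements of $I$.

For $g_1,\hdots,g_s\in R$ and $e\in\{0,1\}^s$, write $g^e=g_1^{e_1}\cdots g_s^{e_s}$. The \textbf{preorder} $PO(g_1,\hdots,g_s)$ consists of the finite sums $\sum_j g^{e(j)}y_j^2$ with $e(j)\in\{0,1\}^s$ and $y_j\in R$. Allowing only the multipliers $1,g_1,\hdots,g_s$, instead of all the products $g^e$, gives the \textbf{quadratic module} $QM(g_1,\hdots,g_s)$.

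\begin{definition}[\cite{V}]
The elements $g_1,\hdots,g_s$ are a \textbf{preorder basis} with respect to an ideal $J\subset R$ if, for all finite sums as above,
\[
\sum_j g^{e(j)}y_j^2\in J\quad\Longrightarrow\quad y_j\in J\ \text{ for every } j.
\]
They are a \textbf{quadratic module basis} if this holds for the sums with multipliers $1,g_1,\hdots,g_s$.
\end{definition}

The only fact we take from real algebraic geometry is the following classical theorem of Krivine and Stengle.

\begin{Pos}[{\cite[Thm.~2.2.1]{M}}]
Let $I\subset\Pol$ be an ideal and $f,g_1,\hdots,g_s\in\Pol$. If $f$ vanishes at every real zero of $I$ at which $g_1,\hdots,g_s$ are all nonnegative, then $-f^{2m}\in PO(g_1,\hdots,g_s)+I$ for some $m\in\N$.
\end{Pos}

For an ideal $I\subset R$ and $g_1,\hdots,g_s\in R$, put
\[
K^*(g_1,\hdots,g_s;I)=\{p\in(\R^*)^n\;:\;h(p)=0\text{ for all }h\in I,\ \ g_i(p)\geq0\text{ for all }i\},
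\]
where $\R^*=\R\setminus\{0\}$. In the ring $\Lau$, the Positivstellensatz gives
\begin{equation}\label{eq:pos}
K^*(g_1,\hdots,g_s;I)=\emptyset\quad\Longrightarrow\quad -1\in PO(g_1,\hdots,g_s)+I.
\end{equation}
Indeed, multiply the $g_i$ and the generators of $I$ by squares of monomials to make them polynomials, take $f=x_1\cdots x_n$, and divide the resulting identity by $f^{2m}$.

\section{Logarithmic limit sets}\label{sec:log}

The main theorem relates the following two objects, one algebraic and one geometric.

\begin{definition}
The \textbf{tropical variety} $\Trop(I)$ of an ideal $I\subset\Pol$ is the set of $w\in\R^n$ for which no monomial lies in $\In_w(I)$. The \textbf{logarithmic limit set} $\LL(K)$ of a set $K\subset(\R^*)^n$ is the set of all limits in $\R^n$ of sequences $\log_{1/t(k)}|p(k)|$, where $p(k)\in K$, $t(k)\in(0,1)$ and $t(k)\to0$. Logarithms and absolute values of vectors are applied to each coordinate.
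\end{definition}

\begin{thm}[{\cite[Thm.~2.3]{V}}]\label{main}
Let $I\subset\Pol$ be an ideal, $g_1,\hdots,g_s\in\Pol$, and $w\in\Trop(I)$. Suppose that $\In_w(I)$ is real radical and that $\In_w(g_1),\hdots,\In_w(g_s)$ are a preorder basis with respect to $\In_w(I)$. Then $w\in\LL(K^*(g_1,\hdots,g_s;I))$.
\end{thm}

An ideal $J$ is real radical exactly when $\sum_j y_j^2\in J$ forces every $y_j$ into $J$. So the first hypothesis is contained in the second, and we will not need it separately.

We first prove only that $K^*(g_1,\hdots,g_s;I)$ is nonempty. For this we need good representatives modulo $I$. Repeatedly cancelling initial forms need not terminate when $w$ has negative entries, so we choose a representative of nearly minimal degree instead.

\begin{lemma}\label{rep}
Let $I\subset R$ be an ideal and $w\in\R^n$. Every coset of $I$ contains either elements of arbitrarily low $w$-degree, or an element $y$ with $\In_w(y)\notin\In_w(I)$.
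\end{lemma}

\begin{proof}
As $R$ is Noetherian, there are nonzero $h_1,\hdots,h_r\in I$ whose initial forms generate $\In_w(I)$. Choose $\epsilon>0$ with $\deg_w(h_i-\In_w(h_i))\leq\deg_w(h_i)-\epsilon$ for all $i$. A nonzero $w$-homogeneous $f\in\In_w(I)$ can be written as $\sum_i q_i\In_w(h_i)$, where $q_i$ is zero or $w$-homogeneous of degree $\deg_w(f)-\deg_w(h_i)$. Then $f$ is congruent modulo $I$ to $\sum_i q_i(\In_w(h_i)-h_i)$, which has $w$-degree at most $\deg_w(f)-\epsilon$.

Let $\delta$ be the infimum of $\deg_w$ on the coset. The first alternative is the case $\delta=-\infty$. Otherwise, take an element of the coset of $w$-degree less than $\delta+\epsilon$. Replace each of its homogeneous components that lies in $\In_w(I)$ by a congruent element of $w$-degree less than $\delta$. The result $y$ is still in the coset, so $\deg_w(y)\geq\delta$. Hence $\In_w(y)$ is one of the components that were not replaced, and $\In_w(y)\notin\In_w(I)$.
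\end{proof}

\begin{lemma}\label{nonempty}
Let $I\subset\Lau$ be an ideal, $g_1,\hdots,g_s\in\Lau$, and $w\in\R^n$. If $1\notin\In_w(I)$ and $\In_w(g_1),\hdots,\In_w(g_s)$ are a preorder basis with respect to $\In_w(I)$, then $K^*(g_1,\hdots,g_s;I)\neq\emptyset$.
\end{lemma}

\begin{proof}
If the set is empty, then \eqref{eq:pos} gives an element
\[
F\;=\;\sum_{j=0}^m g^{e(j)}y_j^2\;\in\;I\qquad\text{with } e(0)=0 \text{ and } y_0=1.
\]
Changing $y_1,\hdots,y_m$ modulo $I$ keeps $F$ in $I$. So by Lemma~\ref{rep} we may assume that for each $j\geq1$,
\begin{equation}\label{eq:alt}
\deg_w(g^{e(j)}y_j^2)<0\qquad\text{or}\qquad\In_w(y_j)\notin\In_w(I).
\end{equation}
This holds for $j=0$ too, because $1\notin\In_w(I)$.

Let $d$ be the largest $w$-degree of a summand $g^{e(j)}y_j^2$, and let $\A$ be the set of indices attaining it. The summand $1$ shows that $d\geq0$. The component of $F$ in degree $d$ is
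\[
\sum_{j\in\A}\In_w(g_1)^{e(j)_1}\cdots\In_w(g_s)^{e(j)_s}\,\In_w(y_j)^2 .
\]
It is either $0$ or $\In_w(F)$, so it lies in $\In_w(I)$. The preorder basis condition gives $\In_w(y_j)\in\In_w(I)$ for all $j\in\A$. As $d\geq0$, both alternatives in \eqref{eq:alt} fail for these $j$, a contradiction.
\end{proof}

The hypotheses of Lemma~\ref{nonempty} involve the $g_i$ only through the products of their initial forms. They therefore still hold if we append to $g_1,\hdots,g_s$ finitely many Laurent polynomials with initial form $1$. This is enough to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K=K^*(g_1,\hdots,g_s;I)$ and $I'=I\,\Lau$. Every element of $I'$ is a Laurent monomial times an element of $I$, so $\In_w(I')=\In_w(I)\,\Lau$. Since $w\in\Trop(I)$, this ideal does not contain $1$. The $\In_w(g_i)$ remain a preorder basis with respect to it. Indeed, if $\sum_j\In_w(g^{e(j)})y_j^2\in\In_w(I')$, then for a suitable monomial $\x^a$ all the $\x^ay_j$ are polynomials and $\sum_j\In_w(g^{e(j)})(\x^ay_j)^2\in\In_w(I)$. This gives $\x^ay_j\in\In_w(I)$ and so $y_j\in\In_w(I')$. Thus Lemma~\ref{nonempty} applies to $I'$, and $K\neq\emptyset$. If $w=0$, a constant sequence in $K$ shows that $w\in\LL(K)$.

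Suppose $w\neq0$, and let $U=\{u\in\Z^n: u^Tw>0\}$. For each integer $k\geq1$, append to $g_1,\hdots,g_s$ the finitely many binomials
\[
1-k^2\x^{-2u},\qquad u\in U,\ \ \|u\|\leq k,
\]
where $\|\cdot\|$ is the Euclidean norm. Each has initial form $1$, so Lemma~\ref{nonempty} gives a point $p(k)\in K$ at which they are all nonnegative. For $z(k)=\log|p(k)|$, this says that
\begin{equation}\label{eq:far}
u^Tz(k)\;\geq\;\log k\qquad\text{for all } u\in U \text{ with } \|u\|\leq k.
\end{equation}
As $U$ is nonempty, $\lambda(k):=\|z(k)\|/\|w\|$ tends to infinity. Pass to a subsequence along which $\lambda(k)>0$ and $z(k)/\lambda(k)$ converges to a vector $v$, so that $\|v\|=\|w\|$. By \eqref{eq:far}, $u^Tv\geq0$ for all $u\in U$. By scaling and the density of rational vectors, the same holds for all $u\in\R^n$ with $u^Tw>0$. If $v\neq w$, then $u=w-v$ violates this, since
\[
(w-v)^Tw\;=\;-(w-v)^Tv\;=\;\tfrac12\|w-v\|^2\;>\;0.
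\]
Hence $v=w$. With $t(k)=\exp(-\lambda(k))$ we have $t(k)\to0$ and $\log_{1/t(k)}|p(k)|=z(k)/\lambda(k)\to w$.
\end{proof}

\begin{remark}\label{rem:component}
The argument also gives the refinement in \cite[Rem.~2.10]{V}, and allows inequalities in it. Suppose only that one component $\fa$ of an irredundant primary decomposition of $\In_w(I)$ is real radical and contains no monomial, and that the $\In_w(g_i)$ are a preorder basis with respect to $\fa$. Then $w\in\LL(K^*(g_1,\hdots,g_s;I))$ still holds.

To see this, note that $\fa$ is prime, being primary and radical. By irredundancy, the quotient $(\In_w(I):\fa)$ is not contained in $\fa$. So $\fa$ is a minimal prime of the $w$-homogeneous ideal $\In_w(I)$, and both $\fa$ and the quotient are $w$-homogeneous. Choose a $w$-homogeneous $q\notin\fa$ with $q\fa\subset\In_w(I)$. As $x_1\cdots x_n\notin\fa$, we may take $q$ divisible by $x_1\cdots x_n$. Then $R=\Pol[1/q]$ is a graded Noetherian domain containing $\Lau$, and $\In_w(IR)=\In_w(I)R=\fa R$ is a proper ideal. The proofs of \eqref{eq:pos}, of both lemmas and of the theorem now apply to this ring in place of $\Lau$, with denominators cleared by powers of $q$ and with points taken where $q\neq0$.
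\end{remark}

\section{Stability of quadratic modules}\label{sec:stable}

For positive weights, the same comparison of top terms bounds the degrees in representations by sums of squares. The argument here is essentially that of \cite[Lemma~3.4]{V}, with Lemma~\ref{rep} in place of an iteration. We include it so that both theorems of \cite{V} are covered.

\begin{definition}
The quadratic module $QM(g_1,\hdots,g_s)\subset\Pol$ is \textbf{stable} if each of its elements $f$ can be written as $\sum_{i=0}^s\sigma_ig_i$, where $g_0=1$ and the $\sigma_i$ are sums of squares, with the total degrees $\deg(\sigma_ig_i)$ bounded by a function of $\deg(f)$.
\end{definition}

For $I=\langle h_1,\hdots,h_r\rangle$, write $QM(g_1,\hdots,g_s;I)$ for $QM(g_1,\hdots,g_s,\pm h_1,\hdots,\pm h_r)$.

\begin{thm}[{\cite[Thm.~3.3]{V}}]\label{stable}
Let $I\subset\Pol$ be an ideal, $g_1,\hdots,g_s\in\Pol$, and $w\in(\R_{>0})^n$. Suppose that $\In_w(I)$ is real radical and that $\In_w(g_1),\hdots,\In_w(g_s)$ are a quadratic module basis with respect to $\In_w(I)$. Then $QM(g_1,\hdots,g_s;I)$ is stable.
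\end{thm}

\begin{proof}
Write a nonzero element of the module as $f=\sum_j g_{i(j)}y_j^2+h$, with $0\leq i(j)\leq s$ and $h\in I$. Only the zero polynomial has negative $w$-degree. So after applying Lemma~\ref{rep}, adjusting $h$ and discarding zero summands, we may assume that $\In_w(y_j)\notin\In_w(I)$ for all $j$.

Suppose that the largest $w$-degree $d$ of the summands $g_{i(j)}y_j^2$ exceeds $\deg_w(f)$, and let $\A$ be the set of indices attaining it. Then $\sum_{j\in\A}\In_w(g_{i(j)})\In_w(y_j)^2$ is either $0$ or $-\In_w(h)$, so it lies in $\In_w(I)$. This contradicts the quadratic module basis condition. Thus $\deg_w(g_{i(j)}y_j^2)\leq\deg_w(f)$ for all $j$. It follows that these summands, and hence also $h$, have total degree at most
\[
N\;=\;\frac{\max_i w_i}{\min_i w_i}\,\deg(f).
\]
The elements of $I$ of degree at most $N$ form a finite-dimensional vector space. Expressing a basis of it in terms of $h_1,\hdots,h_r$ shows that $h=\sum_i q_ih_i$ with $\deg(q_i)$ bounded in terms of $N$. Finally, $q_ih_i=\bigl(\frac{q_i+1}{2}\bigr)^2h_i+\bigl(\frac{q_i-1}{2}\bigr)^2(-h_i)$.
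\end{proof}

\section{Connections to lifting methods}\label{sec:previous}

The proof of Theorem~\ref{main} in \cite{V} starts by using the Positivstellensatz to turn the preorder basis condition into a Zariski density statement. Prime decomposition and the density of nonsingular points then supply a nonsingular real zero of $\In_w(I)$ at which the $\In_w(g_i)$ are positive. Near this point the variety is a complete intersection, and an auxiliary ideal reduces the problem to that case. The point is lifted by uniform estimates on small boxes and the Poincar\'e--Miranda theorem, and weights with negative entries are handled by homogenizing. Rose and Telek \cite[\S3]{RT} later carried out the lifting step over valued fields by Hensel lifting. To reach Theorem~\ref{main} that way, one must still produce the nonsingular point, and must return from the valued field to $\R$ by Alessandrini's comparison theorem \cite[Cor.~4.6]{A}.

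Of these steps, Section~\ref{sec:log} keeps only the Positivstellensatz, which it applies to the original system instead of the initial one. Some such input is unavoidable: already for $w=0$ and $s=0$, the theorem deduces the existence of a real zero from a condition on sums of squares. The lifting methods do give extra information that is not part of Theorem~\ref{main}, namely that each given nonsingular point can be lifted \cite[Lemma~2.6]{V}. We have not reproved that statement.

Our ingredients have the following precedents. Lemma~\ref{rep} is a variant of division by a Gr\"obner basis. The comparison of top terms in Lemma~\ref{nonempty} is the one Vinzant uses for nonnegative weights in \cite[Prop.~1.2, Lemma~3.4]{V}, and Netzer \cite{N} uses it for stability when $I=0$. Treating elements of the form $1+(\text{lower order terms})$ as positive is familiar from orderings compatible with a valuation, as in the Baer--Krull theorem \cite[Ch.~1]{M}. Describing logarithmic limits by accumulation points on a sphere goes back to Bergman \cite{B}.

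Closest to our use of binomials is the fundamental theorem of Jell, Scheiderer and Yu \cite[Thm.~6.9]{JSY}, extended to definable sets by Baldi and Telek \cite{BT}. It describes the tropicalization of a semialgebraic set through the leading terms of all polynomials that are nonnegative on the set. Its proof works over non-archimedean fields and uses the real spectrum, and we do not rely on it. What we add to these ideas is the observation that the hypotheses of Theorem~\ref{main} survive the addition of the binomials $1-k^2\x^{-2u}$, so that the theorem reduces to a statement of nonemptiness.

\begin{thebibliography}{JSY}\setlength{\itemsep}{-.5mm}

\bibitem[A]{A} D. Alessandrini, \textit{Logarithmic limit sets of real semi-algebraic sets.} Adv. Geom. 13 (2013), 155--190. arXiv:0707.0845.

\bibitem[BT]{BT} L. Baldi, M. L. Telek, \textit{A note on o-minimal tropicalizations.} arXiv:2606.14523.

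\bibitem[B]{B} G. M. Bergman, \textit{The logarithmic limit-set of an algebraic variety.} Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem[JSY]{JSY} P. Jell, C. Scheiderer, J. Yu, \textit{Real tropicalization and analytification of semialgebraic sets.} Int. Math. Res. Not. (2022), no. 2, 928--958. arXiv:1810.05132.

\bibitem[M]{M} M. Marshall, \textit{Positive polynomials and sums of squares.} Math. Surveys Monogr. 146, Amer. Math. Soc., Providence, RI, 2008.

\bibitem[N]{N} T. Netzer, \textit{Stability of quadratic modules.} Manuscripta Math. 129 (2009), 251--271.

\bibitem[RT]{RT} K. Rose, M. L. Telek, \textit{Computing positive tropical varieties and lower bounds on the number of positive roots.} arXiv:2408.15719.

\bibitem[V]{V} C. Vinzant, \textit{Real radical initial ideals.} J. Algebra 352 (2012), 392--407. Numbering as in arXiv:0912.2801.

\end{thebibliography}
\end{document}
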